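# A short proof of the Bessel expansion and the arithmetic Kuznetsov formula on GL(3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buttcane proved an inversion formula for the long-element Bessel functions of $GL(3,\mathbb R)$, and with it the arithmetic Kuznetsov formula for $SL(3,\mathbb Z)$ at all four signs. We give a short proof of both theorems. Its main tool is a single integration by parts on the unipotent group. All weights, all signs and the complementary series are treated together, and the Whittaker–Plancherel theorem is not assumed.

## 1. Introduction

### 1.1. The theorems

Let $G=PGL(3,\mathbb R)\cong SL(3,\mathbb R)$ and $\Gamma=SL(3,\mathbb Z)$, and let $w$ be the antidiagonal permutation matrix. Let $U$ and $Y\cong(\mathbb R^\times)^2$ be the groups of matrices
$$
x=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix},\qquad y=(y_1,y_2)=\operatorname{diag}(y_1y_2,y_1,1),
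$$
with measures $dx=dx_1dx_2dx_3$ and $dy=|y_1y_2|^{-3}dy_1dy_2$. We give $G$ the Haar measure that equals $dx\,dy\,dx'$ on the big cell $\Omega=\{xywx'\}=UYwU$. Put $\psi(x)=\exp(2\pi i(x_1+x_2))$, and $\psi_m(x)=\psi(mxm^{-1})$ for $m\in Y$.

For $d=0,1$ let $\mathfrak a^d=\{\mu\in\mathbb C^3:\sum\mu_j=0\}$, and let $\mathfrak a^d_0$ consist of the points $\mu=(it_1,it_2,it_3)$ with $t_j$ real. For $d\ge2$ let $\mathfrak a^d=\{(\frac{d-1}2+r,-\frac{d-1}2+r,-2r):r\in\mathbb C\}$, and let $\mathfrak a^d_0$ be the line $r=it$, $t\in\mathbb R$. With $t_{jk}=t_j-t_k$, the spectral measures on $\mathfrak a_0^d$ (written $\mathbf{sin}^{d*}(\mu)d\mu$ in [B]) are
$$
\begin{aligned}
d\nu^0&=\frac{t_{12}t_{13}t_{23}}{192\pi^5}\tanh\tfrac{\pi t_{12}}2\tanh\tfrac{\pi t_{13}}2\tanh\tfrac{\pi t_{23}}2\,dt_1dt_2,\\
d\nu^1&=\frac{t_{12}t_{13}t_{23}}{64\pi^5}\tanh\tfrac{\pi t_{12}}2\coth\tfrac{\pi t_{13}}2\coth\tfrac{\pi t_{23}}2\,dt_1dt_2,\\
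d\nu^d&=\frac{d-1}{8\pi^5}\Big(\big(\tfrac{d-1}2\big)^2+9t^2\Big)dt\qquad(d\ge2).
\end{aligned}
$$
Let $K^d(y,\mu)$ be the long-element Bessel function of weight $d$. Its definition is recalled in (Q3) below.

**Theorem 1** (Bessel expansion; [B, Theorem 1]). *For $f\in C_c^\infty(Y)$ and $y\in Y$ we have, with absolute convergence,*
$$
f(y)=\frac14\sum_{d\ge0}\int_{\mathfrak a^d_0}K^d(y,\mu)\Big(\int_Yf(y')\overline{K^d(y',\mu)}\,dy'\Big)d\nu^d(\mu).
$$

For $c\in\mathbb N^2$ put $y_c=(c_2/c_1^2,\,c_1/c_2^2)\in Y$. The long-element Kloosterman sum is $S(\psi_m,\psi_n,c)=\sum\psi_m(b)\psi_n(b')$, summed over the classes $b\,y_cw\,b'\in U(\mathbb Z)\backslash\Gamma/U(\mathbb Z)$ with $b,b'\in U$.

Let $\mathcal S_3^d$ be a Hecke basis of the cusp forms of minimal weight $d$ for $\Gamma$. Let $\mathcal S^d_2$ be a Hecke basis of the cusp forms for $SL(2,\mathbb Z)$ that are even Maass forms ($d=0$), odd Maass forms ($d=1$), or holomorphic of weight $d\ge2$. We write $\lambda$ for Hecke eigenvalues and $\mu_\Phi$ for spectral parameters.

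**Theorem 2** (arithmetic Kuznetsov formula; [B, Theorem 2]). *Let $f\in C_c^\infty(Y)$ and $m,n\in(\mathbb Z\setminus\{0\})^2$. Put*
$$
\mathcal K_L(f)=\sum_{c\in\mathbb N^2}\sum_{\varepsilon\in\{\pm1\}^2}\frac{S(\psi_m,\psi_{\varepsilon n},c)}{c_1c_2}\,
f\Big(\frac{\varepsilon_2m_1n_2c_2}{c_1^2},\frac{\varepsilon_1m_2n_1c_1}{c_2^2}\Big)
$$
*and $\tilde f^d(\mu)=\frac14\int_Y|y_1y_2|f(y)\overline{K^d(y,\mu)}\,dy$. Then, with absolute convergence,*
$$
\begin{aligned}
\mathcal K_L(f)={}&\frac43\sum_{d\ge0}\sum_{\Phi\in\mathcal S^d_3}\frac{\lambda_\Phi(n)\overline{\lambda_\Phi(m)}}{L(\mathrm{Ad}^2\Phi,1)}\tilde f^d(\mu_\Phi)\\
&+4\sum_{d\ge0}\sum_{\Phi\in\mathcal S^d_2}\int_{\operatorname{Re}r=0}\frac{\lambda_\Phi(n,r)\overline{\lambda_\Phi(m,r)}\,\tilde f^d(\mu_\Phi+r,-\mu_\Phi+r,-2r)}{L(\mathrm{Ad}^2\Phi,1)\,|L(\Phi,1+3r)|^2}\frac{dr}{2\pi i}\\
&+\frac23\int_{\operatorname{Re}\mu=0}\frac{\lambda_E(n,\mu)\overline{\lambda_E(m,\mu)}}{\prod_{j\ne k}\zeta(1+\mu_j-\mu_k)}\tilde f^0(\mu)\frac{d\mu_1d\mu_2}{(2\pi i)^2}.
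\end{aligned}
$$

**Two constants.** The arXiv text of [B] gives $1/(32\pi^5)$ in $\nu^1$, and $2$ in place of $4$ in the middle term of Theorem 2. I believe these are slips. Both constants come from quoted normalizations, and (Q4) and (Q6) below show how the values stated here arise.

### 1.2. Previous work

To my knowledge, the only complete proof of these theorems is Buttcane's [B, §§7–9, 12]. He treated the sign $(+,+)$ earlier in [B3], and in [B5] he states the $GL(n)$ analogue as a conjecture. Kim [K2] has recently obtained integral representations for the $GL(n)$ kernels.

The proof in [B] starts from Wallach's Whittaker–Plancherel theorem and establishes orthogonality relations between Bessel functions. It requires:

- bounds for Whittaker functions that are uniform in the $SO(3)$-type, and bounds for double Bessel integrals;
- a stationary phase argument to justify an interchange of integrals;
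- Godement's theorem and the Fourier transform of a spherical function;
- a new formula of Stade type, and separate arguments for different pairs of weights.

The closest general result is Beuzart-Plessis's local Kuznetsov trace formula [BP2, §2], which is stated in terms of Bessel *distributions*. To reach Theorems 1 and 2 along those lines, one must identify these distributions with the functions $K^d$, including at non-tempered parameters. Such an identification is known for $GL(2,\mathbb R)$ [BM] and for $p$-adic $GL(n)$ [C]. Buttcane suggested this route for $GL(3,\mathbb R)$, but judged that it "seems as difficult as the current method" [B, §8.1].

### 1.3. What is new

The contribution is the proof, and specifically two steps.

1. Lemma 3 defines $\int_Uh\,\overline\psi$ for functions $h$ of arbitrary polynomial growth, using three explicit vector fields. Since it needs no decay, it applies equally to Jacquet integrals, non-tempered matrix coefficients and direct integrals.
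2. Proposition 5 uses this to identify the Bessel distribution of every generic unitary representation with $K^d$, without computing either of them.

None of the four items listed in §1.2 is needed, and no result proved in [B] is used.

Several ideas are borrowed. Lemma 3 is a real analogue of the $p$-adic stable integral of Lapid and Mao [LM, §2], and Lemma 4 corresponds to their formula for it. Continuing Jacquet integrals by integration by parts is a known technique; see [K1]. Identity (9) below is derived as in [SV, §6.3] and [BP1, §2.14], and (10) is a case of the trace formula of [BP2]; we prove both in a few lines. Test functions supported on the big cell are due to Cogdell and Piatetski-Shapiro [CPS].

## 2. Standard facts

We write $gv$ for a group action, and $Fv=\int_GF(g)\,gv\,dg$ for $F\in C_c^\infty(G)$. A sum $\sum_e$ runs over an orthonormal basis adapted to the $SO(3)$-types. A *Whittaker functional* is a continuous linear form $\ell$ on smooth vectors with $\ell(xv)=\psi(x)\ell(v)$ for $x\in U$.

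For $\mu\in\mathfrak a^0$ let $I^d(\mu)$ be the space of smooth functions on $G$ with
$$
\phi(xyg)=\chi_d(y)|y_1|^{1-\mu_3}|y_2|^{1+\mu_1}\phi(g).
$$
Here $\chi_d(y)=\operatorname{sgn}(y_2)^d$ for $d\le1$, and $\chi_d(y)=\operatorname{sgn}(y_1)^d$ for $d\ge2$. The pairing
$$
(\phi,\phi')=\int_U\phi(wu)\overline{\phi'(wu)}\,du=2\pi^2\int_{SO(3)}\phi(k)\overline{\phi'(k)}\,dk
$$
between $I^d(\mu)$ and $I^d(-\bar\mu)$ is $G$-invariant.

**(Q1) Multiplicity one** [J, S, CHM]. The Whittaker functionals on $I^d(\mu)$ form a line. It is spanned by the holomorphic continuation $\ell_\mu$ of Jacquet's integral $\int_U\phi(wu)\overline{\psi(u)}\,du$. An irreducible unitary representation has, up to scalars, at most one nonzero Whittaker functional. If it has one, it is called *generic*.

**(Q2) The generic unitary dual** [V; see also B4]. For $d\le1$ put $\pi^d(\mu)=I^d(\mu)$. For $d\ge2$ and $\mu\in\mathfrak a^d$, let $\pi^d(\mu)\subset I^d(\mu)$ be the subrepresentation induced from the weight $d$ discrete series of $GL(2,\mathbb R)$. The generic irreducible unitary representations are those whose space of smooth vectors is $\pi^d(\mu)$, where either $\mu\in\mathfrak a^d_0$, or $d\le1$ and $\mu=(\sigma+it,-\sigma+it,-2it)$ with $0<\sigma<\frac12$. The functional $\ell_\mu$ is nonzero on each of them.

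**(Q3) Definition of the Bessel functions** [B1, B2; recalled in B, §6.14]. Let $\phi_\mu\in\pi^d(\mu)$ be a nonzero vector of minimal $SO(3)$-type whose restriction to $SO(3)$ does not depend on $\mu$. Put $W_\mu(g)=\ell_\mu(g\phi_\mu)$. Then $K^d$ is defined by
$$
\int_U\Big(\int_{\mathfrak a^d_0}H(\mu)W_\mu(ywug_0)\,d\nu^d\Big)\overline{\psi(u)}\,du=\int_{\mathfrak a^d_0}H(\mu)K^d(y,\mu)W_\mu(g_0)\,d\nu^d \tag{1}
$$
for $g_0\in G$ and $H$ holomorphic and rapidly decreasing in a tube about $\mathfrak a^d_0$. The average over $\mu$ makes the $u$-integral converge absolutely, locally uniformly in $y$.

The function $K^d$ is smooth on $Y\times\mathfrak a^d$, holomorphic in $\mu$, and polynomially bounded on $\mathfrak a_0^d$ locally uniformly in $y$. It satisfies the Casimir equation $\Delta K^d=(1-\frac12\sum\mu_j^2)K^d$, where
$$
\Delta=-y_1^2\partial_{y_1}^2-y_2^2\partial_{y_2}^2+y_1y_2\partial_{y_1}\partial_{y_2}+4\pi^2(y_1+y_2).
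$$

**(Q4) Harish-Chandra's Plancherel formula** [HC; for $GL(n)$ see BP1, §2.13]. Write $\int\cdots d\pi$ for $\frac14\sum_d\int_{\mathfrak a_0^d}\cdots d\nu^d$, with $\pi=\pi^d(\mu)$. For $F_1,F_2\in C_c^\infty(G)$,
$$
\int_GF_1\overline{F_2}\,dg=\int\sum_e\langle F_1e,F_2e\rangle\,d\pi .
$$
For our Haar measure, the constants for $d\le1$ arise as follows. Each of the four sign characters of $Y$ carries the dual Haar measure $\frac14(2\pi)^{-2}dt_1dt_2$. This is divided by $6$, the order of the Weyl group, and multiplied by $\frac t{2\pi}\tanh\frac{\pi t}2$ or $\frac t{2\pi}\coth\frac{\pi t}2$ for each $t=t_{jk}$, $j<k$. The trivial sign character gives $\frac14\nu^0$. The other three are conjugate and together give $\frac14\nu^1$.

The last two facts are needed only for Theorem 2.

**(Q5) The spectral expansion** [L; A, §4]. The space $L^2(\Gamma\backslash G)$ is a direct integral of irreducible unitary representations $\pi_\Xi$. Each has a $G$-map $v\mapsto\varphi_v$ from its smooth vectors to Hecke eigenforms. For $F\in C_c^\infty(G)$,
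$$
\sum_{\gamma\in\Gamma}F(g^{-1}\gamma g')=\int\sum_e\varphi_{Fe}(g)\overline{\varphi_e(g')}\,d\Xi. \tag{2}
$$
The sum over $e$ converges locally uniformly, and $\int|\sum_e\cdots|\,d\Xi$ is locally bounded in $g,g'$.

**(Q6) Fourier coefficients.** The linear form
$$
A_m(v)=|m_1m_2|\int_{U(\mathbb Z)\backslash U}\varphi_v(um^{-1})\overline{\psi_m(u)}\,du
$$
is a Whittaker functional, so it vanishes unless $\pi_\Xi\cong\pi^d(\mu)$ is generic. In that case $A_m=\lambda_\Xi(m)A$, where $A=A_{(1,1)}$. There are then $G$-maps $j:\pi^d(\mu)\to\pi_\Xi$ and $j':I^d(-\bar\mu)\to\pi_\Xi$ with
$$
A(j\phi)=\ell_\mu(\phi)/\mathcal L,\qquad A(j'\phi')=\ell_{-\bar\mu}(\phi')/\mathcal L,\qquad\langle j\phi,j'\phi'\rangle=\mathcal N\cdot(\phi,\phi'). \tag{3}
$$
The generic $\Xi$ and their constants are as follows.

| $\Xi$ | $\mathcal L$ | $\mathcal N$ | $d\Xi$ |
|---|---|---|---|
| cusp form $\Phi\in\mathcal S_3^d$ | $1$ | $3L(\mathrm{Ad}^2\Phi,1)$ | counting measure |
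| Eisenstein series from $\Phi\in\mathcal S_2^d$ | $L(\Phi,1+3r)$ | $2L(\mathrm{Ad}^2\Phi,1)$ | $2\,dr/(2\pi i)$ |
| minimal Eisenstein series | $\prod_{j<k}\zeta(1+\mu_j-\mu_k)$ | $1$ | $\frac16\,d\mu_1d\mu_2/(2\pi i)^2$ |

The column $\mathcal L$ is the usual first coefficient of an Eisenstein series summed over $P(\mathbb Z)\backslash\Gamma$ [Sh, Ch. 7]. The column $\mathcal N$ is the Rankin–Selberg formula $kL(\mathrm{Ad}^2\Phi,1)$ for the Petersson product on $PGL(k)$ with the big-cell measure [LM, §4; for $k=3$ also B2, B3].

The measure $d\Xi$ is that of Mellin inversion on the connected centre of the Levi subgroup, divided by the order of the relative Weyl group. In the middle row that group is trivial, and the centre $\{(y_1,1)\}$ acts by $y_1^{1+2r}$. This gives $d(2r)/(2\pi i)$.

## 3. One oscillatory integral

For $u\in U$ with coordinates $x_1,x_2,x_3$, put $\langle u\rangle=(1+x_1^4+x_2^4+x_3^2)^{1/4}$. Let $S^s$ be the space of smooth functions $a$ on $U$ with
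$$
\partial^\alpha a(u)\ll_\alpha\langle u\rangle^{s-\alpha_1-\alpha_2-2\alpha_3}\quad\text{for all }\alpha.
$$
Thus $x_1,x_2\in S^1$, $x_3\in S^2$, $\langle u\rangle^{-4}\in S^{-4}$, and $S^{-5}\subset L^1(U)$.

A *cutoff* is a family $\omega_R\in C_c^\infty(U)$, $R\ge1$, that is bounded in $S^0$ and tends to $1$ in $C^\infty(U)$ as $R\to\infty$. An example is $\omega_R(u)=\omega(x_1/R,x_2/R,x_3/R^2)$, where $\omega\in C_c^\infty(U)$ equals $1$ at the identity. By the chain rule, inversion and left and right translations preserve $S^0$, uniformly for translations in a compact set. Hence they take cutoffs to cutoffs. We write
$$
\int^*h\,\overline\psi=\lim_{R\to\infty}\int_U\omega_R(u)h(u)\overline{\psi(u)}\,du
$$
when the limit exists and is the same for every cutoff.

Let $E_{ij}$ be the elementary matrices. For $h\in C^\infty(G)$, let $L_{ij}h(g)$ and $R_{ij}h(g)$ be the derivatives at $t=0$ of $h(\exp(tE_{ij})g)$ and $h(g\exp(tE_{ij}))$. For an integer $N\ge0$ put
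$$
\|h\|_N=\max_D\ \sup_{u\in U}\ \langle u\rangle^{-N}|Dh(u)|,
$$
where $D$ runs over the products of at most $N+5$ of the operators $L_{ij},R_{ij}$ with $i\ge j$.

**Lemma 3.** *If $\|h\|_N<\infty$, then $\int^*h\,\overline\psi$ exists. For each cutoff, $\int_U\omega_Rh\,\overline\psi\ll\|h\|_N$ uniformly in $R$ and $h$.*

*Proof.* Matrix multiplication gives
$$
\begin{aligned}
uE_{33}-E_{33}u&=x_1E_{23}+x_3E_{13},\\
E_{11}u-uE_{11}&=x_2E_{12}+x_3E_{13},\\
u(E_{32}+x_1E_{33})-(E_{32}+x_1E_{22})u&=x_3E_{12}+x_1x_3E_{13}.
\end{aligned}
$$
So along $U$ we have three vector fields tangent to $U$:
$$
\begin{aligned}
\xi_1&=x_1\partial_1+x_3\partial_3=R_{33}-L_{33},\\
\xi_2&=x_2\partial_2+x_3\partial_3=L_{11}-R_{11},\\
\xi_3&=x_3\partial_2+x_1x_3\partial_3=R_{32}-L_{32}+x_1(R_{33}-L_{22}).
\end{aligned}
$$
They satisfy $\xi_k\overline\psi=-2\pi ix_k\overline\psi$. Put
$$
\xi=\frac i{2\pi}\langle u\rangle^{-4}\big(x_1^3\xi_1+x_2^3\xi_2+x_3\xi_3\big),\qquad T=\langle u\rangle^{-4}-\xi-\operatorname{div}\xi .
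$$
Then $(\langle u\rangle^{-4}+\xi)\overline\psi=\overline\psi$, and integration by parts gives
$$
\int_U\omega_Rh\,\overline\psi=\int_UT^{N+5}(\omega_Rh)\,\overline\psi .
$$

In the coordinate form of $\xi$, the coefficients of $\partial_1,\partial_2$ lie in $S^0$ and that of $\partial_3$ lies in $S^1$. So $\xi$ maps $S^s$ continuously to $S^{s-1}$, and $\operatorname{div}\xi\in S^{-1}$. In the other form, $\xi$ is a combination of the $L_{ij},R_{ij}$ with $i\ge j$, with coefficients in $S^{-1}$.

Now apply $T$ to a product $a\cdot Dh$ with $a\in S^s$, using the first form on $a$ and the second on $Dh$. The result is a finite sum of such products, with coefficients in $S^{s-1}$ and at most one more derivative on $h$. Therefore
$$
T^{N+5}(\omega_Rh)\ll\|h\|_N\langle u\rangle^{-5}
$$
uniformly in $R$. This proves the bound. By dominated convergence, the limit exists and equals $\int_U(T^{N+5}h)\overline\psi$. ∎

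We shall use three rules.

* **(R1)** If $h$ is integrable on $U$, then $\int^*h\,\overline\psi$ is the ordinary integral.
* **(R2)** Replacing $h(u)$ by $h(xux')$, with $x,x'\in U$, multiplies $\int^*h\,\overline\psi$ by $\psi(xx')$.
* **(R3)** If $h=\int h_\tau\,d\tau$ on $U$ and $\int\|h_\tau\|_N\,d\tau<\infty$, then $\int^*h\,\overline\psi=\int\big(\int^*h_\tau\overline\psi\big)d\tau$.

Rule (R1) is dominated convergence. Rule (R2) holds because translates of cutoffs are cutoffs. Rule (R3) follows from Fubini's theorem at fixed $R$, and then dominated convergence with the bound of Lemma 3. By Vitali's theorem, that bound also shows that $\int^*$ preserves holomorphy in a parameter, as long as $\|h\|_N$ is locally bounded.

Two kinds of functions satisfy the hypothesis of Lemma 3. To describe them, let $\|\phi\|_\infty=\sup_{SO(3)}|\phi|$. For bounded $\operatorname{Re}\mu$, the Iwasawa decomposition gives a fixed $N$ with $\|u\phi\|_\infty\ll\langle u\rangle^N\|\phi\|_\infty$ on $I^d(\mu)$.

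*Matrix coefficients.* For $h(g)=(g\phi,\phi')$, right derivatives fall on $\phi$ and left derivatives on $\phi'$. Hence $\|h\|_N$ is bounded by a product of continuous seminorms of $\phi$ and $\phi'$. The same holds, with $N=0$, for $\langle gv,v'\rangle$ when $v,v'$ are smooth vectors of a unitary representation.

*Jacquet integrals.* For $h(g)=\phi(wg)$, each $L_{ij}$ with $i\ge j$ acts by a scalar $O(1+|\mu|)$, because $wE_{ij}w$ is upper triangular. By (R1) and holomorphy we get, for all $\mu$,
$$
\ell_\mu(\phi)=\int^*\phi(wu)\overline{\psi(u)}\,du\ll(1+|\mu|)^{N+5}\max_X\|X\phi\|_\infty. \tag{4}
$$
Here $X$ runs over the products of at most $N+5$ of the $E_{ij}$, and the bound is uniform for bounded $\operatorname{Re}\mu$.

## 4. The Bessel distribution is the Bessel function

**Lemma 4.**

(a) *For $\phi\in I^d(\mu)$ and $\phi'\in I^d(-\bar\mu)$,*
$$
\int^*(u\phi,\phi')\overline{\psi(u)}\,du=\ell_\mu(\phi)\overline{\ell_{-\bar\mu}(\phi')}.
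$$

(b) *Let $\pi=\pi^d(\mu)$ be generic and unitary. There is a nonzero multiple $\ell_\pi$ of $\ell_\mu|_\pi$ such that, for all smooth vectors $v,v'$,*
$$
\int^*\langle uv,v'\rangle\overline{\psi(u)}\,du=\ell_\pi(v)\overline{\ell_\pi(v')}. \tag{5}
$$

*Proof.* (a) By (R2), the left side is a Whittaker functional of $\phi$. By (Q1) it suffices to treat one $\phi$ with $\ell_\mu(\phi)=1$. Take $\phi$ supported in $\Omega$ with $\phi(wu)=\alpha(u)\psi(u)$, where $\alpha\in C_c^\infty(U)$ and $\int\alpha=1$. Write $(u\phi,\phi')=\int_U\phi(wu'u)\overline{\phi'(wu')}\,du'$ and substitute $x=u'u$. This gives
$$
\int_U\omega_R(u)(u\phi,\phi')\overline{\psi(u)}\,du=\int_U\Big(\int_U\alpha(x)\,\omega_R(u'^{-1}x)\,dx\Big)\overline{\phi'(wu')}\,\psi(u')\,du'.
$$
The inner integral is again a cutoff in $u'$. By (4), the limit is $\overline{\ell_{-\bar\mu}(\phi')}$.

(b) Apply (R2) and (Q1) in each variable. They show that the left side of (5) equals $\kappa\,\ell_\mu(v)\overline{\ell_\mu(v')}$ for a constant $\kappa$. It suffices to prove $\kappa>0$.

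Choose an $SO(3)$-finite $\phi'$ with $\ell_{-\bar\mu}(\phi')\ne0$. By admissibility there is an $SO(3)$-finite $v'$ with $(v,\phi')=\langle v,v'\rangle$ for all $v\in\pi^d(\mu)$. Part (a) now shows $\kappa\ne0$.

Next take a real $\eta\in C_c^\infty(U)$ with $\int\eta^2=1$, and put $\omega(u)=\int_U\eta(xu)\eta(x)\,dx$. Define $\omega_R$ and $\eta_R$ by the dilation of §3, which is an automorphism of $U$. Then
$$
\int_U\omega_R(u)\langle uv,v\rangle\overline{\psi(u)}\,du=R^{-4}\Big\|\int_U\eta_R(x)\overline{\psi(x)}\,xv\,dx\Big\|^2\ge0 .
$$
Hence $\kappa>0$, and we put $\ell_\pi=\sqrt\kappa\,\ell_\mu|_\pi$. ∎

Let $\pi$ be as in (b) and let $F\in C_c^\infty(G)$. Derivatives of the vector $Fv$ fall on $F$, so $v\mapsto\ell_\pi(Fv)$ is bounded in the Hilbert norm. Thus there is a vector $v_F$, depending continuously on $F$, with
$$
\ell_\pi(Fv)=\langle v,v_F\rangle\quad\text{for all }v.
$$
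From this definition, $gv_F=v_{F(\,\cdot\,g)}$. Hence $v_F$ is smooth, and its derivatives have the form $v_{F'}$ with $F'$ a derivative of $F$.

The *Bessel distribution* of $\pi$ is $J_\pi(F)=\overline{\ell_\pi(v_F)}$. The expansion of $v_F$ into $SO(3)$-types converges in the smooth topology, so
$$
J_\pi(F)=\sum_e\ell_\pi(Fe)\overline{\ell_\pi(e)}. \tag{6}
$$
Taking $v'=v_F$ in (5) gives
$$
\int^*\ell_\pi(Fuv)\overline{\psi(u)}\,du=J_\pi(F)\,\ell_\pi(v). \tag{7}
$$
Formula (6) is the quantity that occurs in the trace formula, while (7) has the shape of the definition (1). This is why the two kinds of Bessel function agree.

For $F\in C_c^\infty(\Omega)$ put
$$
F^\flat(y)=\int_U\int_UF(xywx')\psi(xx')\,dx\,dx'.
$$
Every $f\in C_c^\infty(Y)$ has this form: take $F(xywx')=\beta(x)f(y)\beta(x')$ with $\beta\in C_c^\infty(U)$ and $\int\beta\psi=1$.

**Proposition 5.** *For every generic unitary $\pi=\pi^d(\mu)$ and every $F\in C_c^\infty(\Omega)$,*
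$$
J_\pi(F)=\int_YF^\flat(y)K^d(y,\mu)\,dy .
$$

*Proof.* Fix $d$, $F$ and $g_0\in G$, and let $\mu$ vary in $\mathfrak a^d$. Call the right side $k(\mu)$, and put
$$
h_\mu(g)=\ell_\mu(Fgg_0\phi_\mu)=\int_GF(g')W_\mu(g'gg_0)\,dg'.
$$
Left derivatives of $h_\mu$ fall on $F$, as do the derivatives $X$ in (4). Right derivatives fall on $g_0\phi_\mu$, and each costs a factor $O(1+|\mu|)$. So (4) gives $\|h_\mu\|_N\ll(1+|\mu|)^{2N+10}$ for bounded $\operatorname{Re}\mu$. By Lemma 3, the function $Z(\mu)=\int^*h_\mu\overline\psi$ is holomorphic on $\mathfrak a^d$ and polynomially bounded on $\mathfrak a^d_0$.

Replacing $yw$ by $g'=xywx'$ multiplies the left side of (1) by $\psi(xx')$. Integrate the resulting identity against $F(g')$. Fubini's theorem, (R1) and (R3) give
$$
\int_{\mathfrak a^d_0}H(\mu)Z(\mu)\,d\nu^d=\int_{\mathfrak a^d_0}H(\mu)k(\mu)W_\mu(g_0)\,d\nu^d .
$$
Take $H(\mu)=\exp\sum_j(\mu_j-\mu_j^0)^2$ with $\mu^0\in\mathfrak a^d_0$ arbitrary. Convolution with a Gaussian is injective on functions of polynomial growth, and $\nu^d$ has positive density almost everywhere. Therefore
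$$
Z(\mu)=k(\mu)W_\mu(g_0) \tag{8}
$$
on $\mathfrak a^d_0$, and by holomorphy on all of $\mathfrak a^d$.

If $\pi=\pi^d(\mu)$ is generic and unitary, then (7) with $v=g_0\phi_\mu$ says that $Z(\mu)=J_\pi(F)W_\mu(g_0)$. Choose $g_0$ with $W_\mu(g_0)\ne0$ and compare with (8). ∎

## 5. Proof of Theorem 1

We apply $\int^*$ to the Plancherel formula twice, once on each side of $G$, and then pass from $L^2$ to pointwise values.

**Step 1: the left side.** Let $F_1,F_2\in C_c^\infty(\Omega)$. By (Q4), for $u\in U$,
$$
\int_GF_1(g)\overline{F_2(ug)}\,dg=\int\sum_e\langle uF_1e,F_2e\rangle\,d\pi .
$$
The norm $\|\cdot\|_0$ of $g\mapsto\langle gF_1e,F_2e\rangle$ is at most a finite sum of products $\|F_1'e\|\,\|F_2'e\|$. Here $F_i'$ is a derivative of $F_i$ that does not depend on $\pi$ or $e$. These products are summable over $e$ and integrable over $\pi$, by Cauchy–Schwarz and (Q4). So (R1), (R3) and (5) give
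$$
\int_U\int_GF_1(g)\overline{F_2(ug)\psi(u)}\,dg\,du=\int\sum_e\ell_\pi(F_1e)\overline{\ell_\pi(F_2e)}\,d\pi=\int\langle v_{F_2},v_{F_1}\rangle\,d\pi. \tag{9}
$$
In particular, $\int\|v_F\|^2d\pi<\infty$ for every $F\in C_c^\infty(\Omega)$.

**Step 2: the right side.** In (9), replace $F_2$ by $F_2(\,\cdot\,u')$ with $u'\in U$. The left side becomes a compactly supported function of $u'$, and the right side becomes $\int\langle u'v_{F_2},v_{F_1}\rangle\,d\pi$.

The norm $\|\cdot\|_0$ of this matrix coefficient is at most a finite sum of products $\|v_{F_2'}\|\,\|v_{F_1'}\|$, which are integrable by Step 1. So (R1), (R3) and (5) give
$$
\int_U\int_U\int_GF_1(g)\overline{F_2(ugu')\psi(uu')}\,dg\,du\,du'=\int J_\pi(F_1)\overline{J_\pi(F_2)}\,d\pi. \tag{10}
$$
Writing $g=xywx'$ shows that the left side equals $\int_YF_1^\flat\,\overline{F_2^\flat}\,dy$.

For $\pi=\pi^d(\mu)$ put $K_\pi=K^d(\cdot,\mu)$ and $\hat f(\pi)=\int_Yf\,\overline{K_\pi}\,dy$. Given $f_1,f_2\in C_c^\infty(Y)$, choose $F_i$ with $F_i^\flat=\bar f_i$. By Proposition 5, the complex conjugate of (10) reads
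$$
\langle f_1,f_2\rangle_{L^2(Y)}=\int\hat f_1(\pi)\overline{\hat f_2(\pi)}\,d\pi. \tag{11}
$$
This extends to compactly supported $f_i\in L^2(Y)$. Indeed, approximate $f_i$ by smooth functions supported in a fixed compact set; their transforms converge both pointwise and in $L^2(d\pi)$.

**Step 3: pointwise inversion.** The operator $\Delta$ is elliptic, and symmetric for $dy$. Let $D\subset Y$ be a small closed disc about $y$. Since $\dim Y=2$, the interior elliptic estimate and Sobolev's inequality give
$$
|f(y)|\ll\|\Delta f\|_{L^2(D)}+\|f\|_{L^2(D)}\qquad(f\in C^\infty(Y)).
$$
By the Riesz representation theorem there are $a,b\in L^2(D)$ with
$$
f(y)=\langle\Delta f,a\rangle+\langle f,b\rangle\qquad(f\in C^\infty(Y)). \tag{12}
$$
By (Q3), $\Delta K_\pi=\theta_\pi K_\pi$ with $\theta_\pi$ real. Taking $f=K_\pi$ in (12) gives $K_\pi(y)=\theta_\pi\overline{\hat a(\pi)}+\overline{\hat b(\pi)}$.

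For $f\in C_c^\infty(Y)$ we have $\widehat{\Delta f}=\theta_\pi\hat f$. So (11) and (12) give
$$
f(y)=\int\hat f(\pi)\Big(\theta_\pi\overline{\hat a(\pi)}+\overline{\hat b(\pi)}\Big)d\pi=\int\hat f(\pi)K_\pi(y)\,d\pi .
$$
The integral converges absolutely by Cauchy–Schwarz. This is Theorem 1. ∎

## 6. Proof of Theorem 2

Choose $F\in C_c^\infty(\Omega)$ with $F^\flat(y)=|y_1y_2|\overline{f(y)}$. Put $M=|m_1m_2n_1n_2|$ and
$$
\mathcal I=M\int_{(U(\mathbb Z)\backslash U)^2}\sum_{\gamma\in\Gamma}F(mu^{-1}\gamma u'n^{-1})\,\overline{\psi_m(u)}\,\psi_n(u')\,du\,du'.
$$

**The arithmetic side.** Only $\gamma\in\Omega$ contribute. Such a $\gamma$ is uniquely of the form $b\,y_cw\,b'\varepsilon$, with $b,b'\in U$, $c\in\mathbb N^2$ and $\varepsilon\in\{\pm1\}^2=Y\cap\Gamma$. The group $U(\mathbb Z)\times U(\mathbb Z)$ acts freely on these elements.

Unfold both integrals, and substitute
$$
x=mu^{-1}bm^{-1},\qquad x'=n(\varepsilon b'\varepsilon)u'n^{-1}.
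$$
Then $du\,du'=M^{-2}dx\,dx'$, and the argument of $F$ becomes $xywx'$ with
$$
y=m\,y_c\,w\varepsilon n^{-1}w=\Big(\frac{\varepsilon_2m_1n_2c_2}{c_1^2},\frac{\varepsilon_1m_2n_1c_1}{c_2^2}\Big),\qquad|y_1y_2|=\frac M{c_1c_2}.
$$
The characters become $\overline{\psi_m(b)\psi_{\varepsilon n}(b')}\,\psi(xx')$. Hence
$$
\mathcal I=\frac1M\sum_{c,\varepsilon}\overline{S(\psi_m,\psi_{\varepsilon n},c)}\,F^\flat(y)=\overline{\mathcal K_L(f)} .
$$
The sum is finite because $F$ has compact support in $\Omega$.

**The spectral side.** Insert (2) with $g=um^{-1}$ and $g'=u'n^{-1}$. The domain of integration is compact, so (Q5) and (Q6) give
$$
\mathcal I=\int\lambda_\Xi(m)\overline{\lambda_\Xi(n)}\sum_eA(Fe)\overline{A(e)}\,d\Xi .
$$
This integral runs over the generic $\Xi$ and converges absolutely.

For such a $\Xi$ write $\pi=\pi_\Xi\cong\pi^d(\mu)$. By (Q1), $A=\rho\,\ell_\pi$ for a constant $\rho$. By (6) and Proposition 5, the inner sum equals
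$$
|\rho|^2J_\pi(F)=4|\rho|^2\,\overline{\tilde f^d(\mu)}.
$$
To find $|\rho|^2$, replace $\phi$ by $u\phi$ in the last identity of (3) and apply $\int^*$. The two parts of Lemma 4 give
$$
\ell_\pi(j\phi)\overline{\ell_\pi(j'\phi')}=\mathcal N\,\ell_\mu(\phi)\overline{\ell_{-\bar\mu}(\phi')}.
$$
Comparing with the first two identities of (3), we get $|\rho|^2=1/(\mathcal N|\mathcal L|^2)$.

Equating the two expressions for $\mathcal I$ and conjugating gives
$$
\mathcal K_L(f)=4\int\frac{\lambda_\Xi(n)\overline{\lambda_\Xi(m)}}{\mathcal N\,|\mathcal L|^2}\,\tilde f^{d}(\mu)\,d\Xi ,
$$
where $(d,\mu)$ are the parameters of $\Xi$. The three rows of the table in (Q6) give the three terms of Theorem 2. ∎
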